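\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\dlim}[1]{{\lim}^{#1}}

\begin{document}

\title{Half-exact functors on finite complexes\\ need not be representable}
\author{Claude}
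\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A half-exact functor on finite pointed connected complexes is representable if its values are countable (Brown) or if they are groups (Adams). We show that these hypotheses cannot both be dropped, and we find the exact bound: representability holds for values of cardinality at most $\aleph_1$, and fails at $\aleph_2$, even for highly connected functors. At $\aleph_2$ the whole obstruction lies in the homotopy bicategory. More generally, for functors on the homotopy $n$-category the exact bound is $\aleph_n$. We also show that representing complexes are not unique, and we prove the conjecture of Arlin and Christensen that the spheres are not bounded in the homotopy category of pointed connected spaces. An appendix contains the facts on limits over directed sets that we use.
\end{abstract}

\section{Introduction}

Brown's representability theorem \cite{Brown} comes in two forms. The familiar one is about functors defined on all pointed connected CW complexes. The other is about functors defined only on the finite ones. Let $H$ be a contravariant set-valued functor on the homotopy category of finite pointed connected complexes which is \emph{half-exact}, that is, satisfies the wedge and Mayer--Vietoris axioms. Brown proved that $H\cong[-,X]$ for some, possibly infinite, complex $X$ when the values of $H$ are countable. Adams \cite{Adams} removed countability when $H$ takes values in groups. This leaves the question of whether every half-exact functor on finite complexes is representable, to which we know of no answer in the literature. The stable theory suggests a positive one. The homotopy category of finite complexes is countable, and for a compactly generated triangulated category Neeman \cite{Neeman} proved that countability of the subcategory of compact objects is all that is needed.

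A half-exact functor is the colimit of a directed diagram of finite complexes which commutes up to homotopy, with the homotopies forgotten. Descotte, Dubuc and Szyld \cite{DDS} keep the homotopies as the 2-cells of a \emph{homotopy bicategory}, and they prove a \emph{transfer of structure}: a mere choice of objects and arrows becomes a pseudofunctor once it is joined to a pseudofunctor by a suitable transformation. We follow them in keeping the 2-cells, and one step of our argument can be read as such a transfer. We build a diagram whose 2-cells cannot be made associative, in such a way that a representing complex would join it to a strict functor.

\smallskip

{\em We answer the question in the negative. Brown's countability hypothesis can be relaxed to cardinality $\aleph_1$, and no further.}

\smallskip

All our results are theorems of ZFC. They are the following.

\smallskip

\noindent{\bf A.} Every half-exact functor whose values have cardinality at most $\aleph_1$ is representable. For each $a\geq1$ there is a half-exact functor $H$ with values of cardinality at most $\aleph_2$, and with $H(S^q)$ trivial unless $q\in\{a,a+1,2a\}$, which is not even a retract of a representable functor.

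\smallskip

\noindent{\bf B.} A half-exact functor with values of cardinality at most $\aleph_2$ is representable exactly when it comes from a pseudofunctor of that size into the homotopy bicategory (Corollary \ref{cor:bicat}).

\smallskip

\noindent{\bf C.} Each further dimension of homotopies gains exactly one cardinal. For the homotopy $n$-category, representability holds up to $\aleph_n$ and fails at $\aleph_{n+1}$. This is Theorem \ref{thm:main}, and {\bf A} is its case $n=1$.

\smallskip

\noindent{\bf D.} For countable $X$, every natural transformation $[-,X]\to[-,Y]$ on finite complexes comes from a map, so $X$ is determined by its functor. Both statements fail for complexes with $\aleph_1$ cells (Corollary \ref{cor:full}, Proposition \ref{prop:unique}). Moreover, for every ordinal $\kappa$ of uncountable cofinality there is a $\kappa$-chain of pointed connected complexes with no weak colimit having the expected homotopy groups (Theorem \ref{thm:AC}). This proves the conjecture stated in \cite[\S1]{AC}.

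\smallskip

The examples are two-stage Postnikov systems whose $k$-invariant is a cup product. Although the category of finite complexes is countable, Whitehead products with the elements of $H(S^a)$ give uncountably many operations $H(S^{a+1})\to H(S^{2a})$. The finite intersections of their kernels form an inverse system $A$, and the failure of associativity is a class in $\dlim{3}A$.

\vspace{1ex}

{\bf About earlier work.} The closest results are the counterexamples of Christensen, Keller and Neeman \cite{CKN} to the analogue of Adams' theorem in derived categories of certain uncountable rings; see also \cite{Bel,MR}. They do not apply to spaces or to spectra, but our use of a third derived functor, reached by shifting dimension twice, is modelled on their use of pure global dimension. The passage from $\aleph_0$ to $\aleph_1$ by a chain of subfunctors is also familiar in the triangulated setting, and our positive results are a nonabelian form of Goblot's vanishing theorem \cite{Goblot}. The set-theoretic input for the negative results is Mitchell's theorem \cite{Mitchell}. The general obstruction theory for homotopy commutative diagrams is due to Dwyer, Kan and Smith \cite{DKS}.

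For \emph{unpointed} spaces, Heller \cite{Heller} showed that even the first form of Brown's theorem fails, and Arlin and Christensen \cite{AC} proved the unpointed version of their conjecture. Both arguments rest on conjugation in fundamental groups. It is reported in \cite{AC} that Franke proposed to obtain such chains from a nonzero differential in a Bousfield--Kan spectral sequence, and Proposition \ref{prop:cocone} follows that proposal. The first form of Brown's theorem for homotopy $n$-categories is studied in \cite{NRS}.

\subsection*{Organization}

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:twisted} constructs the twisted diagrams and the complexes with which we test them. Section \ref{sec:small} proves the positive results, including {\bf B}. Section \ref{sec:main} completes the proofs of {\bf A} and {\bf C}, and Section \ref{sec:maps} treats {\bf D}. Appendix \ref{sec:limits} is about limits over directed sets and is independent of the rest. For $n=1$ the counterexamples use only ordinary categories and 2-categories.

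\section{Preliminaries}\label{sec:prelim}

\begin{para}{\bf Notation.}
A \emph{complex} is a pointed connected CW complex or simplicial set. Maps, homotopies and the spaces $\Map(K,X)$ are pointed, and $[K,X]=\pi_0\Map(K,X)$. We write $\C$ for the $\infty$-category of finite complexes. Limits and colimits of spaces are homotopy limits and colimits. A space is $(-1)$-connected if it is nonempty, and a set has cardinality at most $\aleph_{-1}$ if it is finite.

We fix $n\geq1$ and write $\tau$ for the truncation $\tau_{\leq n-1}$ of spaces. Applying $\tau$ to the mapping spaces of $\C$ gives the homotopy $n$-category $h_n\C$. For $n=1$ we have $\tau=\pi_0$ and this is the homotopy category. For $n=2$ it is the homotopy bicategory, and a functor from a poset to $h_2\C$ is a pseudofunctor.
\end{para}

\begin{definition}
For a complex $X$ let $RX=\tau\Map(-,X)$, a functor from $\C^{op}$ to $(n-1)$-truncated spaces. Such a functor $H$ is \emph{representable} if it is equivalent to some $RX$, and \emph{$n$-exact} if it is a filtered colimit of functors $RK$ with $K$ finite. For an infinite cardinal $\kappa$, it has \emph{size at most $\kappa$} if the set of components and the homotopy groups of every $H(K)$ have cardinality at most $\kappa$.
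\end{definition}

\begin{para}\label{par:ind}{\bf Ind-objects.}
The $n$-exact functors are the ind-objects of $h_n\C$. They are the functors whose category of elements over $h_n\C$ is filtered, and they are closed under filtered colimits \cite[\S5.3.5]{HTT}. The functor $R$ preserves filtered colimits. Thus $RX$ is $n$-exact, and by the Yoneda lemma
\begin{equation}\label{eq:yoneda}
\Nat(RX,H)\simeq\lim_{K\subset X}H(K),
\end{equation}
where $K$ runs over any directed family of finite connected subcomplexes with union $X$.

Since $h_n\C$ is essentially countable, the category of elements of an $n$-exact functor of size at most $\kappa$ has a model of cardinality at most $\kappa$. The usual construction of a cofinal directed set out of finite subdiagrams \cite[\S5.3.1]{HTT} does not increase infinite cardinalities. Such a functor is therefore a colimit of functors $RK$, with $K$ finite, over a directed set of cardinality at most $\kappa$.
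\end{para}

A functor $H\colon(h_1\C)^{op}\to\mathrm{Set}$ is \emph{half-exact} if it takes finite wedges, including the empty one, to products, and if $H(P)\to H(K)\times_{H(L)}H(K')$ is surjective whenever $P$ is a homotopy pushout of $K\leftarrow L\to K'$ in $\C$. The following is standard.

\begin{lemma}\label{lem:half}
A set-valued functor is half-exact if and only if it is $1$-exact.
\end{lemma}
\begin{proof}
The functors $[-,K]$ are half-exact, and so are their filtered colimits. Conversely, let $H$ be half-exact. The category of pairs $(K,u)$ with $u\in H(K)$ is nonempty, and any two pairs map to their wedge. Two arrows $f,g\colon(K,u)\to(L,u')$ are equalized by the map from $L$ to the homotopy pushout of $K\leftarrow K\vee K\to L$, over which $u'$ extends. So the category of elements is filtered.
\end{proof}

\begin{para}{\bf Cochains.}
Chains and cochains are normalized, and $\cup$ is the Alexander--Whitney product. We use the models $K(G,q)_p=Z^q(\Delta^p;G)$ and $L(G,q)_p=C^q(\Delta^p;G)$. Maps into them are cocycles and cochains, and $d\colon L(G,q)\to K(G,q+1)$ is a Kan fibration with contractible total space \cite[\S\S23--24]{May}.

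The shuffle product of chains is written $\times$. Let $Y$ have a single vertex $*$, let $e$ be an $a$-simplex of $Y$, and let $v$ be an $a$-cochain on $Y$, pulled back to $X\times Y$. For a cochain $\mu$ on $X\times Y$ and a chain $\sigma$ on $X$ of the same degree,
\begin{equation}\label{eq:shuffle}
(\mu\cup v)(\sigma\times e)=\mu(\sigma\times *)\cdot v(e).
\end{equation}
Indeed, the only shuffle that contributes is the one which runs through $\sigma$ first and $e$ afterwards.
\end{para}

\section{Twisted diagrams of complexes}\label{sec:twisted}

Throughout this section we fix an integer $a\geq1$, a set $I$, abelian groups $M$ and $N$, and a homomorphism $\rho\colon M\to N^I$. For $j\subset I$ let $V_j$ be the free abelian group on $j$, so that $N^j=\Hom(V_j,N)$. We define $A_j$ and $Q_j$ by the exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow A_j\longrightarrow M\stackrel{\rho}{\longrightarrow}N^j\longrightarrow Q_j\longrightarrow0 .
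\end{equation}
It is contravariant in $j$, and restriction to $i\subset j$ is written $|_i$. Cup products are formed with the evaluation $N^j\otimes V_j\to N$ and with the pairing $M\otimes V_j\to N$ induced by $\rho$.

\subsection{The complexes and their homotopies}

\begin{definition}
For $j\subset I$, a $p$-simplex of $D_j$ is a tuple $(v,w,\mu,y)$ with
\[
v\in Z^a(\Delta^p;V_j),\quad w\in Z^a(\Delta^p;\Z),\quad \mu\in Z^{a+n}(\Delta^p;M),\quad y\in C^{2a+n-1}(\Delta^p;N),
\]
such that $dy=\mu\cup v$. A $p$-simplex of $\Gamma_j$ is a pair $(m,c)$ with
\[
m\in Z^n(\Delta^p;M),\quad c\in C^{n-1}(\Delta^p;N^j),\quad dc=\rho m .
\]
\end{definition}

Thus $D_j$ is a Kan complex with one vertex, fibred over $K(V_j,a)\times K(\Z,a)\times K(M,a+n)$ with fibre $K(N,2a+n-1)$. Its homotopy groups lie in degrees $a$, $a+n$ and $2a+n-1$, and $(v,w)$ identifies $\pi_aD_j$ with $V_j\oplus\Z$. The simplicial abelian group $\Gamma_j$ is the homotopy fibre of $K(M,n)\to K(N^j,n)$. Its only homotopy groups are $\pi_{n-1}=Q_j$ and $\pi_n=A_j$, and reducing $c$ modulo $\rho M$ identifies $\tau\Gamma_j$ with $K(Q_j,n-1)$.

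The group $\Gamma_j$ acts on $D_j$ by
\begin{equation}\label{eq:action}
(m,c)\cdot(v,w,\mu,y)=(v,\;w,\;\mu+m\cup w,\;y+c\cup w\cup v).
\end{equation}
This is well defined because $d(c\cup w\cup v)=m\cup w\cup v$. The action fixes the base point, and for $i\subset j$ the inclusion $D_i\subset D_j$ is equivariant along $\Gamma_j\to\Gamma_i$.

\begin{para}\label{par:E}{\bf The category of twisted inclusions.}
Let $J$ be the directed set of finite subsets of $I$. Let $\E$ be the simplicial category with object set $J$, with $\E(i,j)=\Gamma_i$ for $i\subset j$, and with $\E(i,j)$ empty otherwise. The composite of $\gamma\in\E(i,j)$ and $\gamma'\in\E(j,k)$ is $\gamma+\gamma'|_i$. Acting on $D_i$ and then including it in $D_j$ makes $D$ a simplicial functor on $\E$.

The homotopy $n$-category $\Eb$ of $\E$ is defined in the same way with $K(Q_i,n-1)$ in place of $\Gamma_i$. The projection $\Eb\to J$ has a zero section $s_0$, which lifts to a strict functor $J\to\E$. The functor $j\mapsto RD_j$ takes values in an $n$-category, so it factors through $\Eb$.
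\end{para}

\begin{definition}
For a section $s$ of $\Eb\to J$, we let $H_s=\colim_{j\in J}RD_{s(j)}$.
\end{definition}

By \ref{par:ind}, $H_s$ is $n$-exact. The action \eqref{eq:action} does not change $v$ or $w$, so $\pi_0H_s(S^a)=V_I\oplus\Z$.

\begin{para}\label{par:one}{\bf The case $n=1$.}
Here $\E$ is a 2-category. Its arrows $i\to j$ are the elements of $N^i$, and a 2-cell $c\Rightarrow c'$ is an element $m\in M$ with $\rho m=c'-c$. A section $s$ is represented by arrows $c_{ij}\in N^i$, for $i\subset j$, for which there exist 2-cells $m_{ijk}\in M$ with
\begin{equation}\label{eq:constraint}
c_{ij}+c_{jk}|_i-c_{ik}=\rho\,m_{ijk}\quad\text{in }N^i .
\end{equation}
In other words, $s$ is a 1-cocycle of $J$ with values in $Q$. The maps $D_i\to D_j$ which add $c_{ij}\cup w\cup v$ to $y$ commute up to homotopy, and $H_s(K)=\colim_j[K,D_j]$ along these maps.

The 2-cells $m_{ijk}$ satisfy the associativity axiom of a pseudofunctor exactly when
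\[
m_{jkl}-m_{ikl}+m_{ijl}-m_{ijk}\in A_i
\]
vanishes. These elements form a 3-cocycle. Its class $o(s)\in\dlim{3}A$ is the image of $[s]\in\dlim{1}Q$ under the two connecting homomorphisms of \eqref{eq:four}.
\end{para}

\subsection{The test complexes}

Let $S^a=\Delta^a/\partial\Delta^a$, with top simplex $e$. For $i\subset I$ we put
\[
B_i=S^a\times\bigvee_{x\in i}S^a_x ,
\]
and we write $e_x$ for the top simplex of $S^a_x$. Let $w_0$ be the $a$-cocycle pulled back from the first factor with $w_0(e)=1$. Let $v_0$ be the $V_i$-valued one pulled back from the second factor with $v_0(e_x)=x$.

For $i\subset j$, let $U(i,j)\subset\Map(B_i,D_j)$ consist of the simplices $(v,w,\mu,y)$ with $v=v_0$ and $w=w_0$. It contains the vertex $(v_0,w_0,0,0)$. For $i\not\subset j$ let $U(i,j)$ be empty.

\begin{lemma}\label{lem:theta}
Let $i,j\subset I$.
\begin{enumerate}
\item $U(i,j)$ is the union of the components of $\Map(B_i,D_j)$ whose maps send $S^a$ to $(0,1)$ and each $S^a_x$ to $(x,0)$ in $\pi_aD_j\subset V_I\oplus\Z$.
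\item There are simplicial maps $\theta\colon U(i,j)\to\Gamma_i$, compatible with restriction in $i$ and inclusion in $j$, such that $\theta(v_0,w_0,0,0)=0$ and $\theta(\gamma\cdot f)=\theta(f)+\gamma|_i$ for $\gamma\in\Gamma_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. In dimensions below $a$, the only simplex of $\Delta^p_+\wedge B_i$ is the base point. An $a$-cocycle on it is therefore determined by its cohomology class, and so by its values on the spheres $S^a$ and $S^a_x$.

2. For a $p$-simplex $f=(v_0,w_0,\mu,y)$ we define $\theta(f)=(m,c)$ on the chains $\sigma$ of $\Delta^p$ by
\[
m(\sigma)=\mu(\sigma\times e\times *),\qquad c(\sigma)(x)=y(\sigma\times e\times e_x).
\]
Since $e$ and $e_x$ are cycles, $m$ is a cocycle, and \eqref{eq:shuffle} gives
\[
(dc)(\sigma)(x)=(\mu\cup v_0)(\sigma\times e\times e_x)=(\rho\,m(\sigma))(x).
\]
So $\theta(f)\in\Gamma_i$. For $\gamma=(m',c')$ the same formula gives
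\[
(m'\cup w_0)(\sigma\times e\times *)=m'(\sigma),\qquad (c'\cup w_0\cup v_0)(\sigma\times e\times e_x)=c'(\sigma)(x),
\]
which is the last assertion. The others are immediate from the definition.
\end{proof}

For $i\in J$ put $T_s(i)=\colim_j\tau U(i,s(j))$. By the lemma, this is the union of the components of $H_s(B_i)$ that restrict to $(0,1)$ on $S^a$ and to $(x,0)$ on each $S^a_x$. The next result is the only use we make of a representing complex.

\begin{proposition}\label{prop:family}
If $H_s$ is a retract of a representable functor, then $\lim_{i\in J}T_s(i)$ is nonempty.
\end{proposition}
\begin{proof}
Let $H_s\stackrel{\iota}{\to}RX\stackrel{r}{\to}H_s$ compose to the identity. For $x\in I$, the map $(v_0,w_0,0,0)\colon B_{\{x\}}\to D_{\{x\}}$ gives a point of $T_s(\{x\})$. Let $f_x\colon B_{\{x\}}\to X$ represent its image under $\iota$. The restrictions of the $f_x$ to $S^a$ all represent $\iota(0,1)$, so by homotopy extension we may assume that they are equal. The complex $B_I$ is the union of the $B_{\{x\}}$, glued along $S^a$ only. Hence the $f_x$ assemble to a map $f\colon B_I\to X$.

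By \eqref{eq:yoneda}, $r\circ Rf$ is a point of $\lim_iH_s(B_i)$. Since $r\iota\simeq\mathrm{id}$, it restricts to $(0,1)$ on $S^a$ and to $(x,0)$ on $S^a_x$.
\end{proof}

\section{Lifting small diagrams}\label{sec:small}

\begin{proposition}\label{prop:maps}
If $X$ has at most $\aleph_{n-1}$ cells, every natural transformation $RX\to RY$ is induced by a map $X\to Y$.
\end{proposition}
\begin{proof}
By \eqref{eq:yoneda}, $\Map(X,Y)\to\Nat(RX,RY)$ is the limit of the maps $\Map(K,Y)\to\tau\Map(K,Y)$ over the finite connected subcomplexes $K$ of $X$. Each of its fibres is thus a limit of $(n-1)$-connected spaces over a directed set of cardinality at most $\aleph_{n-1}$. It is nonempty by Lemma \ref{lem:conn}.
\end{proof}

\begin{proposition}\label{prop:objects}
Let $-1\leq k\leq n$, and let $H$ be a colimit of functors $RK$, with $K$ finite, over a directed set $\Lambda$ of cardinality at most $\aleph_k$. Then $H\simeq RX$ for a complex $X$ with at most $\aleph_k$ cells.
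\end{proposition}
\begin{proof}
We use induction on $k$. A finite directed set has a largest element, which settles $k=-1$. For $k\geq0$ write $\Lambda$ as the union of a continuous chain $(\Lambda_\alpha)_{\alpha<\omega_k}$ of directed subsets of cardinality at most $\aleph_{k-1}$. The colimits $H_\alpha$ over the $\Lambda_\alpha$ form a continuous chain with colimit $H$. By induction $H_\alpha\simeq RY_\alpha$, where $Y_\alpha$ has at most $\aleph_{k-1}$ cells.

We construct a continuous chain of complexes $X_\alpha$ with at most $\aleph_{k-1}$ cells, together with an equivalence of chains $RX_\alpha\simeq H_\alpha$. Take $X_0=Y_0$. Given $X_\alpha$, Proposition \ref{prop:maps} realizes $RX_\alpha\simeq H_\alpha\to H_{\alpha+1}\simeq RY_{\alpha+1}$ by a cellular map, and we let $X_{\alpha+1}$ be its mapping cylinder. At a limit ordinal we take the union. The equivalence extends there because $R$ preserves filtered colimits. The union of all the $X_\alpha$ represents $H$.
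\end{proof}

\begin{corollary}\label{cor:bicat}
A half-exact functor $H$ of size at most $\aleph_2$ is representable if and only if $H\cong\colim_{\lambda\in\Lambda}[-,K_\lambda]$ for a pseudofunctor $K\colon\Lambda\to h_2\C$ on a directed set of cardinality at most $\aleph_2$.
\end{corollary}
\begin{proof}
A representing complex has homotopy groups of cardinality at most $\aleph_2$, so it can be chosen with at most $\aleph_2$ cells. Its finite connected subcomplexes give the pseudofunctor. For the converse, apply Proposition \ref{prop:objects} with $n=2$ and take components.
\end{proof}

\section{The representability theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item Every $n$-exact functor of size at most $\aleph_n$ is representable.
\item For every $a\geq1$ there is an $n$-exact functor $H$ of size at most $\aleph_{n+1}$ which is not a retract of any representable functor, and for which $\pi_0H(S^q)$ is trivial unless $q\in\{a,\,a+n,\,2a+n-1\}$.
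\end{enumerate}
In particular, there are half-exact functors on finite pointed connected complexes which are not representable.
\end{theorem}

We need to know what the conclusion of Proposition \ref{prop:family} says about $s$. We begin with $n=1$, where the answer can be read as a transfer of structure.

\begin{proposition}\label{prop:transfer}
Let $n=1$. If $\lim_iT_s(i)$ is nonempty, then $o(s)=0$.
\end{proposition}
\begin{proof}
We use the notation of \ref{par:one}. Let $(h_i)$ be a compatible family. Represent $h_i$ by a vertex $f\in U(i,k)$ and put $b_i=\theta(f)-c_{ik}\in N^i$. By Lemma \ref{lem:theta} and \eqref{eq:constraint}, the class of $b_i$ in $Q_i=\pi_0\Gamma_i$ does not depend on $k$ or $f$.

Let $i\subset j$ and represent $h_j$ by $f\in U(j,k)$. Then $f|_{B_i}$ represents $h_i$, so in $Q_i$ we have $b_i=b_j|_i+c_{jk}|_i-c_{ik}=b_j|_i-c_{ij}$. Thus there are 2-cells $t_{ij}\in M$ with
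\[
b_i+c_{ij}-b_j|_i=\rho\,t_{ij}\quad\text{in }N^i .
\]
In the language of \cite[Appendix A]{DDS}, the equivalences $b_i\colon i\to i$ of $\E$ and the 2-cells $t_{ij}$ form a pseudo transformation from the strict functor $s_0$ to the preassignment $(c_{ij})$. Transfer along it gives $(c_{ij})$ a pseudofunctor structure, whose structural 2-cells are
\[
m'_{ijk}=t_{jk}-t_{ik}+t_{ij}.
\]
We can check this directly. The $m'_{ijk}$ satisfy \eqref{eq:constraint} because the terms in $b$ cancel, and they are associative because they form a coboundary. It follows that $m_{ijk}-m'_{ijk}$ lies in $A_i$, and that the coboundary of this cochain is the cocycle defining $o(s)$.
\end{proof}

\begin{proposition}\label{prop:higher}
For any $n\geq1$, the equivalence classes of sections of $\Eb\to J$ correspond to the elements of $\dlim{n}Q$. If $\lim_iT_s(i)$ is nonempty, then $s$ is equivalent to $s_0$.
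\end{proposition}
\begin{proof}
By its definition, $\Eb\to J$ is the Grothendieck construction of $i\mapsto BK(Q_i,n-1)$. It is therefore the right fibration classified by $i\mapsto K(Q_i,n)$. Its space of sections is $\lim_iK(Q_i,n)$ \cite[\S3.3.3]{HTT}, whose set of components is $\dlim{n}Q$.

Lemma \ref{lem:theta} says that $\theta\colon U(i,j)\to\E(i,j)$ is a natural transformation of simplicial functors on $J^{op}\times\E$, where $J$ acts on the first variable of $\E(i,j)$ through $s_0$. We truncate it, restrict along $s$ in the second variable, and take the colimit. The result is a map
\[
T_s(i)\longrightarrow G(i):=\colim_j\Eb(s_0(i),s(j)),
\]
natural in $i$. So $\lim_iG(i)$ is nonempty.

For $i\subset j\subset k$ the map $\Eb(s_0(i),s(j))\to\Eb(s_0(i),s(k))$ is a translation of $K(Q_i,n-1)$. Hence $\Eb(s_0(i),s(j))\to G(i)$ is an equivalence whenever $i\subset j$. A point of $\lim_iG(i)$ thus gives a point of the limit of the spaces $\Eb(s_0(i),s(j))$ over the twisted arrow category of $J$. This limit is $\Nat(s_0,s)$ \cite[Proposition 5.1]{GHN}. The components of a transformation $s_0\to s$ lie in the fibres of $\Eb\to J$, which are $\infty$-groupoids, so it is an equivalence.
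\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item 1 follows from \ref{par:ind} and Proposition \ref{prop:objects}.

For item 2 take $I=\omega_{n+1}$. The set $J$ of its finite subsets has cardinality and cofinality $\aleph_{n+1}$. Proposition \ref{prop:coeff} provides $M$ and $N$ of cardinality at most $\aleph_{n+1}$, and $\rho$, with $\dlim{n+2}A\neq0$. By Lemma \ref{lem:shift}, the connecting homomorphisms identify this group with $\dlim{n}Q$. Choose a section $s$ whose class is nonzero; for $n=1$ this means $o(s)\neq0$.

By Proposition \ref{prop:transfer} for $n=1$, and Proposition \ref{prop:higher} in general, $\lim_iT_s(i)$ is empty. By Proposition \ref{prop:family}, $H_s$ is not a retract of a representable functor. Each $D_j$ has at most $\aleph_{n+1}$ simplices, which bounds the size of $H_s$. Finally, $\pi_0H_s(S^q)=\colim_j\pi_qD_j$ is trivial outside the stated degrees. The last assertion of the theorem follows by Lemma \ref{lem:half}.
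\end{proof}

\section{Maps, weak colimits and uniqueness}\label{sec:maps}

In this section $n=1$. The complexes of Section \ref{sec:twisted} also give counterexamples one cardinal lower, with $\dlim{2}A$ in the role of $\dlim{3}A$.

\begin{proposition}\label{prop:cocone}
Let $J$ be any directed family of subsets of a set $I$, with union $I$ and with uncountable cofinality. There are a complex $Y$ and maps $f_i\colon B_i\to Y$ for $i\in J$, compatible up to homotopy, such that no map $B_I\to Y$ restricts to every $f_i$ up to homotopy.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:coeff} and Lemma \ref{lem:shift} we can choose $M$, $N$, $\rho$ and an element of $\lim Q$ which does not come from $N^I$. Represent it by elements $c_i\in N^i$. Take $Y=D_I$, and let $f_i$ be $c_i\cdot(v_0,w_0,0,0)\colon B_i\to D_i\subset D_I$. For $i\subset j$ the vertices $c_i$ and $c_j|_i$ lie in the same component of $\Gamma_i$, so $f_i\simeq f_j|_{B_i}$.

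Suppose that $f\colon B_I\to D_I$ restricts to every $f_i$ up to homotopy. By Lemma \ref{lem:theta}, $f$ lies in $U(I,I)$, and $\theta(f)\in N^I$ restricts to the class of $\theta(f_i)=c_i$ in each $Q_i$. This contradicts the choice of the $c_i$.
\end{proof}

We recall the terminology of \cite{Heller,AC} for the homotopy category of pointed connected spaces. A \emph{weak colimit} of a diagram $F$ is a cocone through which every cocone factors. A weak colimit $W$ is \emph{privileged} for the spheres if $\colim\pi_qF\to\pi_qW$ is bijective for all $q\geq1$. The spheres are \emph{$\kappa$-bounded} if every diagram indexed by the ordinal $\kappa$ has a privileged weak colimit. They are \emph{bounded} if this holds for all sufficiently large regular cardinals $\kappa$.

\begin{theorem}\label{thm:AC}
In the homotopy category of pointed connected spaces, the spheres are not $\kappa$-bounded for any ordinal $\kappa$ of uncountable cofinality. In particular they are not bounded.
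\end{theorem}
\begin{proof}
Let $I=\kappa$ and let $J$ be the chain of its proper initial segments. Suppose that $W$ is a privileged weak colimit of $(B_\alpha)_{\alpha<\kappa}$. The inclusions into $B_I$ factor through a map $W\to B_I$. The homotopy groups on both sides are $\colim\pi_qB_\alpha$, so this map is an equivalence. Hence $B_I$ is a weak colimit, contradicting Proposition \ref{prop:cocone}.
\end{proof}

Since $a$ is arbitrary, the chain can be taken as highly connected as we like. The next result concerns the fullness of the restricted Yoneda functor, considered for general cardinals by Rosick\'y \cite{Ros}.

\begin{corollary}\label{cor:full}
For every infinite regular cardinal $\lambda$ there are complexes $X$ and $Y$, and a natural transformation $[-,X]\to[-,Y]$ on the complexes with fewer than $\lambda$ cells, which is not induced by a map. For $\lambda=\aleph_0$ we can take $X$ with $\aleph_1$ cells.
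\end{corollary}
\begin{proof}
Let $I=\max(\lambda,\aleph_1)$, let $J$ consist of its subsets of cardinality less than $\lambda$, and let $X=B_I$. For $K$ with fewer than $\lambda$ cells we have $[K,X]=\colim_i[K,B_i]$. So the maps $f_i$ of Proposition \ref{prop:cocone} define a natural transformation. Each $B_i$ has fewer than $\lambda$ cells, so a map inducing it would restrict to every $f_i$ up to homotopy.
\end{proof}

\begin{proposition}\label{prop:unique}
There are complexes $X_0$ and $X_1$ with $\aleph_1$ cells which are not homotopy equivalent, although $[-,X_0]\cong[-,X_1]$ on finite complexes.
\end{proposition}
\begin{proof}
Let $J$ be the set of finite subsets of $I=\omega_1$, and let $P_\bullet$ be the resolution of \ref{par:derived}, with coefficients in $\Q$. By Mitchell's theorem the constant system has projective dimension $2$. So $\dlim{2}$ is right exact, and it is nonzero on the image of $P_2\to P_1$. Therefore $\dlim{2}P_2\neq0$.

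Let $E_i=\bigoplus_{x\in i}\Z/2$ and $L=P_2(\emptyset)$. We let the generator $x$ of $E_I$ act on the basis element $(j_0,j_1,j_2)$ of $L$ by $+1$ if $x\in j_0$, and by $-1$ otherwise. For finite $i$ we have $H^0(E_i;L)=P_2(i)$, and the higher cohomology of $E_i$ vanishes. The spectral sequence of a directed union gives $H^2(E_I;L)=\dlim{2}P_2\neq0$. Put $G_i=E_i\times\Z$, with $\Z$ acting trivially on $L$. Then $H^3(G_I;L)\neq0$, while $H^2(G_i;L)=H^3(G_i;L)=0$ for finite $i$.

Let $X_0$ and $X_1$ be the fibrations over $BG_I$ with fibre $K(L,2)$, for this action, whose $k$-invariants are zero and some nonzero class respectively. They are not homotopy equivalent. Over $BG_I$, the complex $X_0$ is a bundle of abelian groups and $X_1$ is a torsor under it. For finite $i$ the torsor has a pointed section over $BG_i$, unique up to pointed vertical homotopy. Translation by these sections gives equivalences $X_0|_{BG_i}\to X_1|_{BG_i}$ which commute with the inclusions up to homotopy. For finite $K$, applying $\colim_i[K,-]$ gives a natural bijection $[K,X_0]\cong[K,X_1]$.
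\end{proof}

\appendix

\section{Limits over directed sets}\label{sec:limits}

\subsection{Connectivity}

The following lemma is the analogue for spaces of Goblot's theorem \cite{Goblot}, and has the same proof.

\begin{lemma}\label{lem:conn}
Let $k\geq-1$ and $m\geq k$. An inverse limit of $m$-connected spaces over a directed set $\Lambda$ of cardinality at most $\aleph_k$ is $(m-k-1)$-connected.
\end{lemma}
\begin{proof}
For $k=-1$ the set $\Lambda$ has a largest element. For $k\geq0$ write $\Lambda$ as the union of a continuous chain $(\Lambda_\alpha)_{\alpha<\omega_k}$ of directed subsets of cardinality at most $\aleph_{k-1}$. The limits $Z_\alpha$ over the $\Lambda_\alpha$ form a continuous tower, whose limit $Z$ is the space in question.

By induction each $Z_\alpha$ is $(m-k)$-connected, so $Z_{\alpha+1}\to Z_\alpha$ has $(m-k-1)$-connected fibres. We may take these maps to be Kan fibrations, with strict limits at the limit ordinals. They then have the right lifting property for $\partial\Delta^q\subset\Delta^q$ when $q\leq m-k$, and hence so does $Z\to Z_0$. Since $Z_0$ is $(m-k)$-connected, the claim follows.
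\end{proof}

\subsection{Nonvanishing of derived limits}

Let $J$ be a directed family of subsets of a set $I$, with union $I$.

\begin{para}\label{par:derived}{\bf The standard resolution.}
Let $P_p(i)$ be the free abelian group on the chains $j_0\subset\dots\subset j_p$ in $J$ with $i\subset j_0$. These groups form inverse systems whose transition maps are inclusions. With the simplicial boundary, $P_\bullet$ is a projective resolution of the constant system $\Z$. For an inverse system $F$, the group $\dlim{p}F=\Ext^p(\Z,F)$ is thus the cohomology of the complex with terms $\prod_{j_0\subset\dots\subset j_p}F(j_0)$.

We use Mitchell's theorem \cite{Mitchell}: \emph{over any nonzero ring, the constant inverse system on a directed set of cofinality $\aleph_k$, with $k$ finite, has projective dimension $k+1$; the dimension is infinite if the cofinality is at least $\aleph_\omega$.}
\end{para}

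\begin{lemma}\label{lem:shift}
For any $\rho\colon M\to N^I$, the connecting homomorphisms of \eqref{eq:four} give isomorphisms
\[
\coker(N^I\to\lim Q)\cong\dlim{2}A,\qquad \dlim{p}Q\cong\dlim{p+2}A\quad(p\geq1).
\]
\end{lemma}
\begin{proof}
The constant system $M$ has no higher limits, because the nerve of a directed set is contractible. The standard complex of $j\mapsto N^j$ is the product, over $x\in I$, of the cochain complexes with coefficients in $N$ of the directed sets $\{j\in J: x\in j\}$. So this system has limit $N^I$ and no higher limits. The result follows by splitting \eqref{eq:four} into two short exact sequences.
\end{proof}

\begin{proposition}\label{prop:coeff}
Let $p\geq0$ and suppose that $J$ has cofinality at least $\aleph_{p+1}$. There are abelian groups $M$ and $N$ of cardinality at most $|I|+|J|$, and $\rho\colon M\to N^I$, such that $\dlim{p+2}A\neq0$.
\end{proposition}
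\begin{proof}
Let $M$ be the group of cycles in the free abelian group on all chains $j_0\subset\dots\subset j_{p+1}$ in $J$. For $x\in I$, let $M_x\subset M$ consist of the cycles involving only chains with $x\in j_0$. Put $N=\bigoplus_xM/M_x$, and let $(\rho m)(x)$ be the class of $m$ in $M/M_x$. Then
\[
A_i=\bigcap_{x\in i}M_x=\ker\big(P_{p+1}(i)\to P_p(i)\big).
\]
Let $\Omega$ be the image of $P_{p+1}\to P_p$. Dimension shifting gives $\dlim{p+2}A\cong\Ext^1(\Omega,A)$. If this group vanished, the sequence $0\to A\to P_{p+1}\to\Omega\to0$ would split. Then $\Omega$ would be projective and $\Z$ would have projective dimension at most $p+1$, contrary to Mitchell's theorem.
\end{proof}

\end{document}
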